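\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bib}{\vskip5pt\noindent}

\title{\scshape The Limits of Unraveling in Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A team votes on whether to reveal evidence that affects each member's reputation. For finitely many outcomes, Onuchic and Ramos (2023) identify the protocols under which unraveling fails. We extend their characterization to arbitrary outcome distributions with bounded dependence and thin lower tails. Heavy tails can restore unraveling even when outcomes are independent, and for every protocol we find the exact moment condition that prevents this. If $K$ of $N$ votes are needed to disclose, the critical moment has order $N/(K-1)$. With independent log-concave or jointly normal outcomes, the partial-disclosure equilibrium is unique whenever it exists. Finally, with unrestricted dependence, we characterize unraveling under consensus and show that the existence question is NP-hard under majority rule.
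\end{abstract}

\section{Introduction}

A person who holds verifiable evidence usually cannot profit from hiding it, because silence is read as bad news (Grossman 1981, Milgrom 1981). A team is in a different position. When coauthors shelve a study or partners postpone a launch, an outsider learns that someone objected, but may not learn who. Onuchic and Ramos (2023), henceforth OR, show that this ambiguity sustains concealment. By their Theorem 1, if outcomes have full support on a finite product set, then a partial-disclosure equilibrium exists unless every member can force disclosure alone.

Their proof uses finiteness in an essential way. Each member draws her worst outcome with positive probability, and these draws give her partners a fixed amount of cover. With continuous outcomes, the cover can shrink to nothing as the observer grows more skeptical. For that case, OR (Appendix B.1) state a necessary condition on the protocol, note that it is not sufficient, and suggest that concealment survives if outcomes are ``not too correlated.'' This paper determines which features of the distribution matter.

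\vskip10pt
\noindent\textbf{Disclosure with General Outcomes.} We replace finiteness by the requirement that the joint distribution lie within a constant factor of the product of its marginals. The marginals may be discrete, continuous or mixed. If lower tails are thin, and in particular if outcomes are bounded below, Theorem \ref{th:1} gives a necessary and sufficient condition for partial disclosure: some member cannot force disclosure, and every member who can has an atom at her worst outcome. This contains OR's theorem. It also shows that their necessary condition is sufficient for every continuous positive density on a closed box, however high the correlation.

\vskip10pt
\noindent\textbf{Deliberation and Downside Risk.} When losses are unbounded, even independent outcomes can unravel. Theorem \ref{th:2} gives the exact amount of downside risk that each protocol tolerates. With independent outcomes, finite lower moments of order $r$ guarantee partial disclosure if and only if $r$ is at least the fractional number of losing coalitions needed to cover the team. A finite variance is therefore enough for two partners with vetoes, but not for three who vote by majority. The proof identifies equilibria with the coordinatewise minima of a single function. Theorem \ref{th:3} then establishes uniqueness for independent log-concave outcomes, and for normal outcomes with any covariance matrix.

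\vskip10pt
\noindent\textbf{Unrestricted Dependence.} One would like a usable criterion that covers every distribution. Theorem \ref{th:4} provides one for consensual disclosure. It implies that, given finite variances, unraveling requires positive covariance between every pair of members. Theorem \ref{th:5} shows that under majority rule there is no efficiently checkable criterion, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Related Literature}

The model, the reduction to threshold strategies, and the use of Kakutani's theorem on no-disclosure beliefs are due to OR. Later versions of their work, also circulated as \emph{Disclosure by Groups}, relate a member's power to the observer's skepticism about her. To our knowledge, those versions allow random protocols and keep a finite benchmark, and we claim no novelty for the finite case of Theorem \ref{th:1}. The new step in its proof is an estimate that keeps fixed points away from full disclosure when no atom does so.

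Proposition \ref{pr:1} is a team counterpart of the \emph{minimum principle} of Acharya, DeMarzo and Kremer (2011), by which the equilibrium threshold in Dye's (1985) model minimizes the no-disclosure belief. Our function plays the role of a potential, as in Monderer and Shapley (1996). The uniqueness proofs use facts on log-concavity from Bagnoli and Bergstrom (2005), and the classical convexity argument for matching the mean of an exponential family (Barndorff-Nielsen 1978). Unraveling can also fail for a single sender with multidimensional evidence (Martini 2018), or because disclosure is costly (recently, Bertomeu, Cheynel and Hu 2026). Kartik, Lee and Suen (2026) study several senders who disclose separately. Here disclosure is free and is decided jointly.

\section{Team Disclosure}
\subsection{Environment}

We write $N$ both for the team and for its size, $N\geqslant2$. An outcome $\omega\in\R^N$ is drawn from a distribution $F$. Throughout, each marginal $F_i$ has a finite mean $\mu_i$ and is not a point mass. Let $a_i\geqslant-\infty$ be the infimum of its support. Member $i$ favors disclosure with probability $x_i(\omega_i)$, and the team discloses with probability $d(\omega)=D(x(\omega))$. Member $i$ receives $\omega_i$ after disclosure. After no disclosure, an event we denote $ND$, she receives the observer's posterior mean $t_i$.

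\begin{assumption}\label{as:1}
The protocol $D:[0,1]^N\to[0,1]$ is nondecreasing and affine in each coordinate, with $D(0,\dots,0)=0$ and $D(1,\dots,1)=1$.
\end{assumption}

We maintain Assumption \ref{as:1} throughout. Let $c(I)=1-D(1_I,0_{-I})$ be the probability of concealment when exactly the members of $I$ favor disclosure. Coalition $I$ is \emph{losing} if $c(I)>0$, and $c_0$ denotes the smallest positive value of $c$. The members who can disclose unilaterally form the set
\[U=\{i\in N:c(\{i\})=0\}.\]
They belong to no losing coalition. Under \emph{$K$-majority rule}, the team discloses exactly when at least $K$ members are in favor. The case $K=N$ is \emph{consensual disclosure}.

\subsection{Equilibrium}

\begin{definition}\label{def:eq}
An \textbf{equilibrium} consists of measurable strategies $x$ and beliefs $t$ such that:
\begin{enumerate}
\item For almost every $\omega$ and every $I\subseteq N$ with $D(1_I,x_{-I}(\omega))>D(0_I,x_{-I}(\omega))$, we have $x_I(\omega)=1_I$ if $\omega_i>t_i$ for all $i\in I$, and $x_I(\omega)=0_I$ if $\omega_i<t_i$ for all $i\in I$.
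\item If $\PP(ND)>0$, then $t=\E[\omega\mid ND]$. Otherwise, $t_i=-\infty$ is permitted when $a_i=-\infty$.
\end{enumerate}
It has \textbf{full disclosure} if the measure $(1-d)\,dF$ is zero or a point mass, and \textbf{partial disclosure} otherwise. A partial-disclosure equilibrium is \textbf{interior} if no marginal of this measure is a point mass.
\end{definition}

For finite outcomes, these are OR's definitions. We identify equilibria that have the same $d$ almost everywhere. Call $x_i$ \emph{sincere} if it equals $1$ above $t_i$ and $0$ below $t_i$. The next lemma is OR's Proposition 1, stated for general $F$. All proofs are in the Appendix.

\begin{lemma}\label{lem:1}
Sincere strategies satisfy condition 1, and the disclosure rule of any equilibrium is induced by sincere strategies.
\end{lemma}

It is convenient to describe sincere strategies by ranks. Let $v_1,\dots,v_N$ be uniform on $[0,1]$, independent of each other and of $\omega$, and set $u_i=F_i(\omega_i-)+v_iF_i(\{\omega_i\})$. Then $u_i$ is uniform, and $\omega_i=Q_i(u_i)$ almost surely, where $Q_i$ is the left-continuous quantile function. A sincere member who opposes disclosure with total probability $p_i$ can be taken to oppose exactly when $u_i\leqslant p_i$. Define
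\[H=\{i:u_i>p_i\},\qquad P(p)=\E[c(H)],\qquad \Phi(p)=\frac{\E[\omega\,c(H)]}{P(p)}.\]
These are the set of members in favor, the probability of concealment, and the implied belief. By Lemma \ref{lem:1}, equilibria with $\PP(ND)>0$ correspond to vectors $p$ with $P(p)>0$ and
\begin{equation}\label{eq:fp}
F_i(\Phi_i(p)-)\leqslant p_i\leqslant F_i(\Phi_i(p))\quad\text{for every }i\in N.
\end{equation}

\subsection{Dependence and Tails}

\begin{assumption}[Bounded dependence]\label{as:2}
There is some $\kappa\geqslant1$ such that, as measures,
\[\kappa^{-1}\,F_1\otimes\dots\otimes F_N\leqslant F\leqslant\kappa\,F_1\otimes\dots\otimes F_N.\]
\end{assumption}

For finite outcomes, this is equivalent to OR's assumption of full support on a product set. It also holds for independent outcomes, and for any density on a box that is bounded away from zero and infinity. It has two consequences that we use repeatedly. The density of $u$ lies between $\kappa^{-1}$ and $\kappa$. And the law of $\omega_i$ given $u_{-i}$, which equals its law given $\omega_{-i}$, lies between $\kappa^{-2}F_i$ and $\kappa^2F_i$.

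To measure downside risk, set $\gamma_i=0$ if $a_i>-\infty$, and otherwise
\[\gamma_i=\limsup_{s\to-\infty}\ \operatorname*{ess\,sup}_{\omega_{-i}}\ \frac{\E[s-\omega_i\mid\omega_i<s,\ \omega_{-i}]}{|s|}.\]
Member $i$'s \emph{tail index} is $\alpha_i=1+1/\gamma_i\in[1,\infty]$. An independent outcome with a Pareto lower tail of exponent $\alpha$ has index $\alpha$. The tail is \emph{thin} if $\alpha_i=\infty$. Under Assumption \ref{as:2}, thinness depends only on the marginal: it means that $\omega_i$ is bounded below or that $\E[s-\omega_i\mid\omega_i<s]=o(|s|)$.

\section{Equilibrium Disclosure with General Outcomes}

Call $z\in[0,1]^N$ a \emph{coverage vector} if some lottery over losing coalitions includes each member $i$ with probability $z_i$.

\begin{theorem}\label{th:1}
Under Assumption \ref{as:2}:
\begin{enumerate}
\item There is an equilibrium with full disclosure.
\item Suppose all tails are thin or, more generally, that some coverage vector satisfies
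\begin{equation}\label{eq:cov}
z_i>1/\alpha_i\quad\text{for every }i\notin U.
\end{equation}
Then a partial-disclosure equilibrium exists if and only if $U\neq N$ and $\PP(\omega_i=a_i)>0$ for every $i\in U$.
\item In every partial-disclosure equilibrium, no disclosure reveals that $\omega_i=a_i$ for each $i\in U$. For each $i\notin U$, we have $\PP(ND,\ \omega_i\in A)>0$ whenever $F_i(A)>0$. The equilibrium is therefore interior if and only if $U=\varnothing$.
\end{enumerate}
\end{theorem}

Thin tails imply \eqref{eq:cov}, because the lottery can pick one member outside $U$ uniformly at random. With finite outcomes, tails are thin and every $a_i$ is an atom, so we recover OR's Theorem 1. At the other extreme, we obtain the following.

\begin{corollary}[to Theorem \ref{th:1}]
Suppose $F$ has a density on a box that is bounded away from zero and infinity. Then a partial-disclosure equilibrium exists if and only if no member can disclose unilaterally.
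\end{corollary}

To see the logic, suppose that some thresholds slide toward the bottom. The observer can be that skeptical about member $i$ only if he is confident that she opposed disclosure. Specifically, the probability that she was in favor, given $ND$, can be at most about $1/\alpha_i$. On the other hand, when objections are rare, he explains silence by the losing coalitions that excuse the most improbable objections. Under \eqref{eq:cov}, these coalitions must excuse some member with a sliding threshold more often than his skepticism about her allows.

Full support cannot replace Assumption \ref{as:2}, and neither can the lower bound in that assumption alone. Let three members vote by majority. With probability $1/2$ they share one uniform draw from $[0,1]$, and otherwise they draw independently and uniformly. An equilibrium with $\PP(ND)>0$ has $t\in(0,1)^3$, say with $t_1\geqslant t_2\geqslant t_3$. But then
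\[2\,\E[(\omega_1-t_1)c(H)]\leqslant\int_0^{t_2}(s-t_1)\,ds+\frac{(1-t_1)^2}{2}\,t_2t_3<-\frac{t_2^2}{2}+\frac{t_2^2}{2}=0,\]
which contradicts Bayes' rule.

\section{Deliberation and Downside Risk}

Condition \eqref{eq:cov} is the best possible condition on tail indices, for every protocol. For independent outcomes, there is also an exact condition on moments, which requires no regularity of the tails. Write $\omega_i^-=\max\{-\omega_i,0\}$.

\begin{theorem}\label{th:2}
Fix a protocol $D$.
\begin{enumerate}
\item Let $r\in(1,\infty]^N$. A partial-disclosure equilibrium exists for every $F$ that satisfies Assumption \ref{as:2} and has $\alpha_i\geqslant r_i$ for all $i$, if and only if some coverage vector has $z_i>1/r_i$ for all $i$.
\item Let $r\in(1,\infty)^N$. A partial-disclosure equilibrium exists for every $F$ that has independent coordinates and $\E[(\omega_i^-)^{r_i}]<\infty$ for all $i$, if and only if some coverage vector has $z_i\geqslant1/r_i$ for all $i$.
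\end{enumerate}
When either condition fails, the counterexample can be chosen with outcomes that are independent, continuously distributed and bounded above.
\end{theorem}

Let $\chi(D)$ be the least total weight that can be placed on losing coalitions so that the coalitions containing any given member weigh at least one. This \emph{fractional covering number} is infinite if $U\neq\varnothing$, and at most $N$ otherwise. Under $K$-majority rule, the coverage vectors form the polytope $\{z\in[0,1]^N:\sum_iz_i\leqslant K-1\}$, whose vertices are the indicators of the losing coalitions. Statement 2 thus gives the following.

\begin{corollary}[to Theorem \ref{th:2}]
With independent outcomes, finite lower moments of a common order $r\in(1,\infty)$ guarantee a partial-disclosure equilibrium if and only if $r\geqslant\chi(D)$. Under $K$-majority rule, finite lower moments of orders $r_1,\dots,r_N$ do so if and only if
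\[\frac1{r_1}+\dots+\frac1{r_N}\leqslant K-1.\]
\end{corollary}

\subsection{A Minimum Principle for Teams}

The moment condition comes from a variational description of equilibrium. For $p\in(0,1)^N$, let
\[\Lambda_i(q)=\int_0^q\big(\mu_i-Q_i(s)\big)\,ds,\qquad\Psi(p)=\frac{P(p)}{\prod_{i\in N}\Lambda_i(p_i)}.\]
Each $\Lambda_i$ is concave, positive on $(0,1)$, and zero at both endpoints.

\begin{proposition}\label{pr:1}
Suppose outcomes are independent and $U=\varnothing$. Then $p$ is a partial-disclosure equilibrium if and only if $p\in(0,1)^N$ and each $p_i$ minimizes $\Psi(\cdot,p_{-i})$ over $(0,1)$.
\end{proposition}

Under independence, the numerator of $\Psi$ depends only on the protocol, and the denominator only on the marginals. A coverage vector bounds the first from below, and H\"older's inequality bounds the second from above. The condition $z_i\geqslant1/r_i$ makes $\Psi$ diverge at the boundary of the cube, so that it has a minimum.

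\subsection{Uniqueness with Log-Concave and Normal Outcomes}

In two standard environments, we can describe the whole equilibrium set. For a covariance matrix $\Sigma$ with range $\mathcal V$, define the \emph{concealment cone}
\[\mathcal C=\big\{\xi\in\mathcal V:\{i:\xi_i\geqslant0\}\text{ is losing}\big\}.\]

\begin{theorem}\label{th:3}
Fix a protocol $D$.
\begin{enumerate}
\item Suppose outcomes are independent and have log-concave densities. There is exactly one partial-disclosure equilibrium if $U=\varnothing$, and none otherwise.
\item Suppose $\omega$ is normal with covariance matrix $\Sigma$. There is at most one partial-disclosure equilibrium. It exists if and only if $\mathcal C$ lies in no closed half-space of $\mathcal V$ whose boundary contains the origin. For nonsingular $\Sigma$, this is equivalent to $U=\varnothing$.
\end{enumerate}
\end{theorem}

No symmetry is required of the members or of the protocol. Correlated normal outcomes violate Assumption \ref{as:2}, so statement 2 also covers cases outside Theorem \ref{th:1}.

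\section{Disclosure with Unrestricted Dependence}

We now drop Assumption \ref{as:2}. Under consensual disclosure, the classical unraveling procedure settles the question. Starting from $C_0=\R^N$, let
\[t^n=\E[\omega\mid C_n],\qquad C_{n+1}=\{\omega\in C_n:\omega_i\leqslant t_i^n\text{ for some }i\},\qquad C_\infty=\bigcap_nC_n.\]

\begin{theorem}\label{th:4}
Under consensual disclosure:
\begin{enumerate}
\item A partial-disclosure equilibrium exists if and only if the restriction of $F$ to $C_\infty$ is neither zero nor a point mass.
\item One exists whenever the outcomes of some two members have finite variances and nonpositive covariance.
\item There are two-member teams with arbitrarily small positive correlation for which none exists.
\end{enumerate}
\end{theorem}

For finitely supported $F$, the procedure stops after at most one round per outcome, so the criterion is easy to check. Under other protocols, one member's objection can hide an outcome that is bad for another and would otherwise have been revealed. This lowers the belief about the second member, and such interactions can encode hard problems.

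\begin{theorem}\label{th:5}
Given a team size and a finite list of rational outcomes with rational probabilities, it is NP-hard to decide whether a partial-disclosure equilibrium exists. This holds under $2$-majority rule, and also under simple majority rule.
\end{theorem}

\section{Conclusion}

Concealment in teams does not rely on outcomes being discrete. Under bounded dependence, it survives any degree of correlation, provided that no member can force disclosure and the losing coalitions cover the team well enough relative to its downside risk. The thresholds in Theorem \ref{th:2} are exact for classes of distributions, although a particular distribution with heavier tails may still support concealment. We leave open whether, under bounded dependence, thin tails can be replaced by finite lower moments of every order, as they can under independence.

\section*{References}

\bib Acharya, Viral V., Peter DeMarzo, and Ilan Kremer. (2011) ``Endogenous Information Flows and the Clustering of Announcements,'' \emph{American Economic Review} \textbf{101}: 2955-2979.

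\bib Bagnoli, Mark, and Ted Bergstrom. (2005) ``Log-Concave Probability and Its Applications,'' \emph{Economic Theory} \textbf{26}: 445-469.

\bib Barndorff-Nielsen, Ole. (1978) \emph{Information and Exponential Families in Statistical Theory}. Wiley.

\bib Bertomeu, Jeremy, Edwige Cheynel, and Keri Hu. (2026) ``Random Disclosure Costs: A Unified Theory of Disclosure,'' arXiv:2610.27627.

\bib Dye, Ronald A. (1985) ``Disclosure of Nonproprietary Information,'' \emph{Journal of Accounting Research} \textbf{23}: 123-145.

\bib Grossman, Sanford J. (1981) ``The Informational Role of Warranties and Private Disclosure about Product Quality,'' \emph{Journal of Law and Economics} \textbf{24}: 461-483.

\bib Kartik, Navin, Frances Xu Lee, and Wing Suen. (2026) ``Multi-Sender Disclosure with Costs,'' arXiv:2601.10048.

\bib Martini, Giorgio. (2018) ``Multidimensional Disclosure,'' \emph{working paper}.

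\bib Milgrom, Paul. (1981) ``Good News and Bad News: Representation Theorems and Applications,'' \emph{Bell Journal of Economics} \textbf{12}: 380-391.

\bib Monderer, Dov, and Lloyd S. Shapley. (1996) ``Potential Games,'' \emph{Games and Economic Behavior} \textbf{14}: 124-143.

\bib Onuchic, Paula, and Jo\~ao Ramos. (2023) ``Disclosure and Incentives in Teams,'' arXiv:2305.03633. Result numbers refer to the May 2023 version.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:1}}

The first claim is immediate. For the second, let $x'_i$ be the sincere strategy that agrees with $x_i$ at $t_i$. Fix an $\omega$ at which condition 1 holds, and let $I=\{i:\omega_i>t_i\}$ and $J=\{i:\omega_i<t_i\}$. Either $x_I=1_I$ or $D(1_I,x_{-I})=D(0_I,x_{-I})$. In both cases, $D(x)=D(1_I,x_{-I})$. Likewise, $D(x)=D(0_J,x_{-J})$. Since $(0_J,x_{-J})\leqslant x'\leqslant(1_I,x_{-I})$, monotonicity gives $D(x')=D(x)$.\qed

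\subsection{Proof of Theorem \ref{th:1}}

\subsubsection{Proof of Statements 1 and 3}

For statement 1, take $x_i\equiv1$ and $t_i=a_i$ for all $i$.

We prove the first two claims of statement 3 for every equilibrium with $\PP(ND)>0$. We begin by showing that each $p_j$ is positive. If $p_j=0$, then $\omega_j\geqslant t_j$ almost surely, so $\mu_j>t_j$. Moreover, $c(H)$ is almost surely a function of $u_{-j}$. Hence
\[\E[(\omega_j-t_j)c(H)]\geqslant\kappa^{-2}(\mu_j-t_j)P(p)>0,\]
contrary to Bayes' rule.

For $i\notin U$, it follows that
\[\PP(ND,\ \omega_i\in A)\geqslant c(\{i\})\,\kappa^{-1}F_i(A)\prod_{j\neq i}p_j,\]
which is positive whenever $F_i(A)$ is. For $i\in U$, concealment requires $i\notin H$, and so $\omega_i\leqslant t_i$. Since $t_i=\E[\omega_i\mid ND]$, we have $\omega_i=t_i$ almost surely on $ND$. Then
\[0=\PP(ND,\ \omega_i<t_i)\geqslant\kappa^{-1}F_i(t_i-)\prod_{j\neq i}p_j.\]
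So $t_i$ is an atom with no mass below it, and $t_i=a_i$.\qed

\subsubsection{Proof of Statement 2}

By the argument just given, $\PP(ND)>0$ requires an atom at $a_i$ for each $i\in U$, and if $U=N$ only the outcome $a$ can be concealed. This proves necessity. For sufficiency, suppose that the conditions hold and that there is no partial-disclosure equilibrium.

\vskip8pt
\noindent\textbf{Step 1: truncated fixed points.} Fix $p_i=F_i(\{a_i\})>0$ for each $i\in U$. Whenever the other coordinates of $p$ are positive, $P(p)\geqslant\kappa^{-1}\prod_jp_j>0$. Also $\Phi_i(p)=a_i$ for $i\in U$, so \eqref{eq:fp} holds for these members. By dominated convergence, $\Phi$ is continuous on this set.

For $\varepsilon\in(0,1)$, consider the correspondence on $[\varepsilon,1]^{N\setminus U}$ whose $i$th coordinate is
\[\big\{\max\{\varepsilon,q\}:F_i(\Phi_i(p)-)\leqslant q\leqslant F_i(\Phi_i(p))\big\}.\]
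Its values are nonempty and convex, and its graph is closed. By Kakutani's theorem, it has a fixed point. If $p_i>\varepsilon$ for all $i\notin U$, the fixed point satisfies \eqref{eq:fp}. Because $U\neq N$, the proof of statement 3 then shows that it has partial disclosure, which we have excluded. Hence $p_i=\varepsilon$ for some $i\notin U$.

Let $\varepsilon\to0$ along a sequence on which the fixed points converge. All limits below are taken along this sequence. The set $S=\{i:p_i\to0\}$ is nonempty and disjoint from $U$. Write $h_i=\PP(i\in H\mid ND)$.

\vskip8pt
\noindent\textbf{Step 2: $\limsup h_i\leqslant1/\alpha_i$ for every $i\in S$.} By \eqref{eq:cov}, $\alpha_i>1$, so $\gamma_i$ is finite. Let $s=\inf\{s':F_i(s')>p_i\}$. Then $s\to a_i$ and $F_i(s-)\leqslant p_i\leqslant F_i(s)$. Thus, almost surely, $i\in H$ if $\omega_i>s$, and $i\notin H$ if $\omega_i<s$. At the fixed point, $F_i(\Phi_i(p)-)\leqslant p_i$, which implies $\Phi_i(p)\leqslant s$. That inequality can be written as
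\begin{equation}\label{eq:bal}
\E\big[(\omega_i-s)^+c(H\cup\{i\})\big]\leqslant\E\big[(s-\omega_i)^+c(H\setminus\{i\})\big].
\end{equation}

Far enough along the sequence, there are numbers $m>0$ such that almost surely
\begin{equation}\label{eq:bounds}
\begin{aligned}
\E[(\omega_i-s)^+\mid u_{-i}]&\geqslant m,\\
\E[(s-\omega_i)^+\mid u_{-i}]&\leqslant(\gamma_i+o(1))\,m\,\PP(i\notin H\mid u_{-i}),
\end{aligned}
\end{equation}
where the $o(1)$ term is deterministic. If $a_i$ is finite, take $m=\kappa^{-2}\E[(\omega_i-s)^+]$. This has a positive limit, while $(s-\omega_i)^+\leqslant(s-a_i)\mathbf 1\{i\notin H\}$ and $s-a_i\to0$. If $a_i=-\infty$, take $m=|s|-\kappa^2\E|\omega_i|$. Then $m/|s|\to1$, and the second bound follows from the definition of $\gamma_i$.

Both $c(H\cup\{i\})$ and $c(H\setminus\{i\})$ are functions of $u_{-i}$. Substituting \eqref{eq:bounds} into \eqref{eq:bal} and dividing by $m$ gives
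\[h_iP(p)\leqslant\E[c(H\cup\{i\})]\leqslant(\gamma_i+o(1))(1-h_i)P(p).\]
Hence $\limsup h_i\leqslant\gamma_i/(1+\gamma_i)=1/\alpha_i$.

\vskip8pt
\noindent\textbf{Step 3: the likely coalitions.} Let $y_i=-\log p_i\geqslant0$ and $y(I)=\sum_{i\in I}y_i$. Let $y^*$ be the maximum of $y(I)$ over losing coalitions. By Assumption \ref{as:2} and the monotonicity of $c$,
\[\PP(H=I)\leqslant\kappa\,e^{y(I)-y(N)}\qquad\text{and}\qquad P(p)\geqslant c_0\kappa^{-1}e^{y^*-y(N)}.\]
So $\PP(H=I\mid ND)\leqslant(\kappa^2/c_0)\,e^{-(y^*-y(I))}$ for losing $I$, and this probability is zero for other $I$. Since $ge^{-g}\leqslant1$ for all $g\geqslant0$,
\[y^*-\sum_iy_ih_i=\E[y^*-y(H)\mid ND]\leqslant2^N\kappa^2/c_0.\]
For the coverage vector in \eqref{eq:cov}, $\sum_iy_iz_i$ is an average of $y(I)$ over losing coalitions, so it is at most $y^*$. Therefore
\[\sum_{i\in N}y_i(z_i-h_i)\leqslant2^N\kappa^2/c_0.\]
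The terms with $i\notin S$ are bounded. For $i\in S$, we have $y_i\to\infty$, and Step 2 gives $\liminf(z_i-h_i)>0$. The left side thus tends to $+\infty$, a contradiction.\qed

\subsection{Proof of Proposition \ref{pr:1}}

By independence, $P$ is affine in $p_i$, with slope $P_i=\E[c(H\setminus\{i\})-c(H\cup\{i\})]\geqslant0$. Also,
\[\E[(\mu_i-\omega_i)\mathbf 1\{i\notin H\}]=\Lambda_i(p_i)=-\E[(\mu_i-\omega_i)\mathbf 1\{i\in H\}].\]
Hence, whenever $P(p)>0$,
\begin{equation}\label{eq:lam}
\mu_i-\Phi_i(p)=\Lambda_i(p_i)P_i/P(p).
\end{equation}
In a partial-disclosure equilibrium, $p_i>0$ by the proof of Theorem \ref{th:1}, and $p_i\leqslant F_i(\mu_i)<1$ by \eqref{eq:fp} and \eqref{eq:lam}. Conversely, as $U=\varnothing$, any $p\in(0,1)^N$ that satisfies \eqref{eq:fp} has partial disclosure.

Now fix $p\in(0,1)^N$. Condition \eqref{eq:fp} for member $i$ says that $Q_i(p_i)\leqslant\Phi_i(p)\leqslant Q_i(p_i+)$. Equivalently, $\mu_i-\Phi_i(p)$ is a supergradient of the concave function $\Lambda_i$ at $p_i$. By \eqref{eq:lam}, this means that for all $q\in(0,1)$,
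\[\Lambda_i(q)\leqslant\Lambda_i(p_i)\left(1+\frac{P_i\,(q-p_i)}{P(p)}\right)=\Lambda_i(p_i)\,\frac{P(q,p_{-i})}{P(p)}.\]
This is the inequality $\Psi(p)\leqslant\Psi(q,p_{-i})$.\qed

\subsection{Proof of Theorem \ref{th:2}}

\subsubsection{Sufficiency}

Either condition places every member in some losing coalition, so $U=\varnothing$. Sufficiency in statement 1 then follows from Theorem \ref{th:1}.

For statement 2, let $b_i=1-1/r_i$. For every losing $I$, we have $P(p)\geqslant c_0\prod_{i\notin I}p_i$. Taking the geometric average of these bounds under the lottery gives
\[P(p)\geqslant c_0\prod_ip_i^{1-z_i}\geqslant c_0\prod_ip_i^{b_i},\qquad\text{so}\qquad\Psi(p)\geqslant c_0\prod_i\frac{p_i^{b_i}}{\Lambda_i(p_i)}.\]
By H\"older's inequality and the moment assumption,
\[\Lambda_i(q)\leqslant q^{b_i}\left(\int_0^q\big((\mu_i-Q_i(s))^+\big)^{r_i}ds\right)^{1/r_i}=o(q^{b_i})\quad\text{as }q\to0.\]
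Also $\Lambda_i(q)\to0$ as $q\to1$. Each factor $q^{b_i}/\Lambda_i(q)$ is therefore continuous and positive on $(0,1)$ and diverges at both ends. In particular, it is bounded away from zero. So $\Psi$ diverges at the boundary of the cube and attains a minimum inside. By Proposition \ref{pr:1}, a minimizer is a partial-disclosure equilibrium.\qed

\subsubsection{Necessity}

We use the following lemma here and in the proof of Theorem \ref{th:3}.

\begin{lemma}\label{lem:2}
Suppose outcomes are independent, and each $F_i$ is continuous and has an interval as its support. In any partial-disclosure equilibrium, $p_i=F_i(t_i)\in(0,1)$ and
\[\PP(i\in H\mid ND)=\eta_i(t_i),\quad\text{where}\quad\eta_i(s)=\frac{\E[s-\omega_i\mid\omega_i<s]}{\E[s-\omega_i\mid\omega_i<s]+\E[\omega_i-s\mid\omega_i>s]}.\]
\end{lemma}

\begin{proof}[Proof of Lemma]
The law of $\omega_i$ given $ND$ has no atoms, so its mean $t_i$ lies in the interior of the support. By independence, once we condition on whether $i\in H$, the event $ND$ carries no further information about $\omega_i$. With $h_i=\PP(i\in H\mid ND)$, Bayes' rule therefore reads
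\[h_i\,\E[\omega_i-t_i\mid\omega_i>t_i]=(1-h_i)\,\E[t_i-\omega_i\mid\omega_i<t_i].\qedhere\]
\end{proof}

Given $r\in(1,\infty]^N$, let $b_i=1-1/r_i\in(0,1]$. Take independent outcomes with quantile functions
\[Q_i(q)=(1+b_i)q^{b_i}-b_iq^{b_i-1}.\]
These are continuous, strictly increasing and at most $1$. Dropping subscripts, we have $\int_0^qQ=-q^b(1-q)$, so the mean is zero. At $s=Q(q)$,
\[\E[\omega\mid\omega<s]=q^b-q^{b-1}\qquad\text{and}\qquad\E[\omega\mid\omega>s]=q^b.\]
It follows that $\E[s-\omega\mid\omega<s]=bq^b+(1-b)q^{b-1}$ and $\eta(s)=1-b+bq$.

If $b<1$, then $|s|\sim bq^{b-1}$ as $q\to0$, so $\gamma=(1-b)/b$ and the tail index is $r$. If $b=1$, the outcome is uniform on $[-1,1]$, and the index is again $r=\infty$.

In a partial-disclosure equilibrium, the law of $H$ given $ND$ is a lottery over losing coalitions. By Lemma \ref{lem:2}, it includes each $i$ with probability $1/r_i+b_ip_i>1/r_i$. This proves necessity in statement 1.

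For statement 2, suppose that no coverage vector has $z_i\geqslant1/r_i$ for all $i$. The coverage vectors form a compact set, so the same is true for some finite $r'$ with $r_i'>r_i$ for all $i$. The distribution just constructed, with $r'$ in place of $r$, then has no partial-disclosure equilibrium. Its moments of order $r_i$ are finite, because $|Q_i(q)|=O(q^{-1/r_i'})$.\qed

\subsection{Proof of Theorem \ref{th:3}}

\subsubsection{Proof of Statement 1}

For a log-concave density, $\E[s-\omega_i\mid\omega_i<s]$ is nondecreasing in $s$ and $\E[\omega_i-s\mid\omega_i>s]$ is nonincreasing in $s$ on the interior of the support (Bagnoli and Bergstrom 2005). By the first fact, tails are thin. As there are no atoms, Theorem \ref{th:1} gives existence if and only if $U=\varnothing$. The two facts together show that $\eta_i$ is nondecreasing.

Let $U=\varnothing$, and put $\theta_i=\log((1-p_i)/p_i)$. By independence,
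\[\PP(H=I\mid ND)=\frac{c(I)\exp(\sum_{i\in I}\theta_i)}{Z(\theta)},\qquad Z(\theta)=\sum_{J\subseteq N}c(J)\exp\Big(\sum_{i\in J}\theta_i\Big).\]
The gradient and Hessian of $\log Z$ are the mean and covariance matrix of the indicator vector of $H$ under this law. The empty set and all singletons have positive probability, so the Hessian is positive definite.

Suppose there are two partial-disclosure equilibria, with beliefs $t\neq t'$. Since $\theta_i$ is strictly decreasing in $t_i$, we have $\theta\neq\theta'$. By strict convexity and Lemma \ref{lem:2},
\[0<\big(\nabla\log Z(\theta)-\nabla\log Z(\theta')\big)\cdot(\theta-\theta')=\sum_i\big(\eta_i(t_i)-\eta_i(t_i')\big)(\theta_i-\theta_i')\leqslant0,\]
a contradiction. As ties have probability zero, the belief determines the equilibrium.\qed

\subsubsection{Proof of Statement 2}

Write $\omega=\mu+AX$, where $X$ is standard normal in $\R^k$ and $A$ maps $\R^k$ bijectively onto $\mathcal V$. Any on-path belief has the form $t=\mu+A\tau$. Let $w(\xi)=c(\{i:(A\xi)_i\geqslant0\})$. This function is positive exactly on
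\[A^{-1}\mathcal C=\bigcup_{I\text{ losing}}\{\xi:(A\xi)_j<0\text{ for all }j\notin I\},\]
which is open. Ties have probability zero, so sincere strategies conceal with probability $w(X-\tau)$. If $\mathcal C$ is empty, there is no on-path concealment, in agreement with the statement. Otherwise, concealment has positive probability for every $\tau$, and the concealed measure has no atoms.

In that case, Bayes' rule is $\E[(X-\tau)w(X-\tau)]=0$. Substituting $\xi=X-\tau$ turns it into $\nabla G(\tau)=0$, where
\[G(\tau)=\int_{\R^k}w(\xi)\,e^{-|\xi|^2/2-\tau\cdot\xi}\,d\xi.\]
The function $G$ is finite, smooth and strictly convex, so it has at most one critical point.

Suppose some $\theta\neq0$ satisfies $\theta\cdot\xi\geqslant0$ throughout $A^{-1}\mathcal C$. Then $\theta\cdot\nabla G<0$ everywhere, and there is no critical point. If there is no such $\theta$, then for each $\theta\neq0$ the cone contains a closed ball on which $\theta\cdot\xi<0$. Hence $G$ diverges along every ray from the origin. The closed convex set $\{G\leqslant G(0)\}$ is then bounded, and $G$ attains a minimum.

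Finally, let $\mathcal V=\R^N$. If $i\in U$, then $\mathcal C\subseteq\{\xi:\xi_i<0\}$. If $U=\varnothing$, then $\mathcal C$ contains every vector with at most one nonnegative coordinate. Its closure then contains all the coordinate axes, so it lies in no half-space.\qed

\subsection{Proof of Theorem \ref{th:4}}

\subsubsection{Proof of Statement 1}

A random variable is at most its mean with positive probability, so $F(C_n)>0$ for all $n$. Outcomes in $C_n\setminus C_{n+1}$ exceed $t^n$ in every coordinate. Hence $t^{n+1}\leqslant t^n$, and $C_{n+1}=\{\omega:\omega_i\leqslant t_i^n\text{ for some }i\}$.

If $F(C_\infty)>0$, then $t^n$ decreases to $t^\infty=\E[\omega\mid C_\infty]$, and $C_\infty=\{\omega:\omega_i\leqslant t_i^\infty\text{ for some }i\}$. Concealing exactly $C_\infty$ is therefore an equilibrium.

It remains to show that no equilibrium conceals more. Take a sincere equilibrium with on-path belief $t$, and suppose $1-d\leqslant\mathbf 1_{C_n}$, as is true for $n=0$. Wherever $d>0$, we have $\omega\geqslant t$. By Bayes' rule,
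\[F(C_n)(t^n-t)=\E\big[(\omega-t)\big(\mathbf 1_{C_n}-(1-d)\big)\big]\geqslant0.\]
Concealment requires $\omega_i\leqslant t_i\leqslant t_i^n$ for some $i$, so $1-d\leqslant\mathbf 1_{C_{n+1}}$. By induction, $1-d\leqslant\mathbf 1_{C_\infty}$.\qed

\subsubsection{Proof of Statement 2}

Label the two members $1$ and $2$. Let $Y_n=(\omega_1-t_1^n)(\omega_2-t_2^n)$ and $V_n=\E[Y_n\mathbf 1_{C_n}]$, so that $V_0\leqslant0$. Then
\[V_n=V_{n+1}+\E[Y_n\mathbf 1_{C_n\setminus C_{n+1}}]+F(C_{n+1})(t_1^n-t_1^{n+1})(t_2^n-t_2^{n+1}).\]
The last term is nonnegative, and $Y_n>0$ on $C_n\setminus C_{n+1}$.

If $F(C_1)=1$, then $F(C_\infty)=1$ and statement 1 applies. Otherwise, $V_n\leqslant V_1<0$ for all $n\geqslant1$. Suppose that $F(C_\infty\setminus\{\omega^*\})=0$ for some point $\omega^*$. By the Cauchy--Schwarz inequality, and because the mean minimizes squared error,
\[V_n^2\leqslant\E[(\omega_1-\omega_1^*)^2\mathbf 1_{C_n}]\;\E[(\omega_2-\omega_2^*)^2\mathbf 1_{C_n}]\longrightarrow0.\]
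This is a contradiction, so statement 1 again applies.\qed

\subsubsection{Proof of Statement 3}

Put mass $\varepsilon$ on each of $(\varepsilon^{-2/3},1)$ and $(1,\varepsilon^{-2/3})$, and spread the rest uniformly on the diagonal of $[0,1]^2$. As $\varepsilon\to0$, the means tend to $1/2$, the covariance tends to $1/12$, and the variances diverge. The correlation is therefore eventually positive and tends to zero. For small $\varepsilon$, the first round removes both atoms, and each round halves the threshold. Hence $F(C_\infty)=0$.\qed

\subsection{Proof of Theorem \ref{th:5}}

We reduce from satisfiability of a formula in conjunctive normal form, beginning with $2$-majority rule.

\vskip8pt
\noindent\textbf{Step 1: construction.} The team has two members $\ell$ and $\ell'$ for each literal $\ell$, one member for each clause, and two further members $\star$ and $\circ$. A \emph{link} $A\to i$ consists of a nonempty set $A$ of members and a \emph{head} $i\notin A$. The links are
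\begin{itemize}
\item $\{\star,\ell'\}\to\ell$ and $\{\star,\ell\}\to\ell'$, for each literal $\ell$;
\item $\{\ell\}\to k$, whenever literal $\ell$ occurs in clause $k$;
\item $\{\text{all clauses}\}\to\star$.
\end{itemize}
Let $R$ be the number of links, $\varepsilon=1/(R+2)$, and $W=2R/\varepsilon+1$. There are three kinds of outcomes, with probabilities proportional to their weights. Coordinates not mentioned are zero.
\begin{itemize}
\item The origin has weight $1$.
\item For each link $A\to i$, the outcome with $\omega_i=1$ and $\omega_j=\varepsilon$ for $j\in A$ has weight $1$.
\item For each complementary pair $\{\ell,\neg\ell\}$, the \emph{conflict} outcome with $\omega_\circ=1$ and $\omega_\ell=\omega_{\neg\ell}=\varepsilon/2$ has weight $W$.
\end{itemize}
This instance has polynomial size.

\vskip8pt
\noindent\textbf{Step 2: a satisfying assignment gives an equilibrium.} Let $T$ consist of $\star$, all clauses, and the members $\ell,\ell'$ for each true literal $\ell$. The heads of the links with $A\subseteq T$ are exactly the members of $T$. Let $t$ be the average of the origin and the outcomes of these links. Then $\varepsilon<t_i<1$ for $i\in T$, and $t_i=0$ otherwise.

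Let each member favor disclosure exactly when $\omega_i>t_i$. At the outcomes just averaged, at most one member is in favor. At any other link outcome, the head and a member of $A\setminus T$ are in favor. At a conflict outcome, $\circ$ and the false literal are in favor. The team thus conceals exactly the averaged outcomes, and this is a partial-disclosure equilibrium.

\vskip8pt
\noindent\textbf{Step 3: an equilibrium gives a satisfying assignment.} Take a sincere partial-disclosure equilibrium, and call an outcome \emph{hidden} if it is concealed with positive probability. Sincere strategies are nondecreasing, so the origin is hidden. Hence $t_i<1$ for all $i$, and any member who draws $1$ favors disclosure. Let $T=\{i\neq\circ:t_i\geqslant\varepsilon\}$. If the outcome of a link $A\to i$ is hidden, then $A\subseteq T$.

Some link outcome is hidden. Otherwise $t_\ell<\varepsilon/2$ for every literal, all conflict outcomes are disclosed, and only the origin is hidden. Thus $T\neq\varnothing$. Moreover, each $i\in T$ is the head of a link whose outcome is hidden, for otherwise $t_i<\varepsilon$. Following the links backward from any member of $T$, we find that $\star\in T$. So every clause is in $T$, and every clause contains a literal in $T$.

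It remains to show that $T$ contains no complementary pair. Let $\rho=\prod_{j:t_j=0}(1-x_j(0))$. At a hidden link outcome, the head is in favor and every member with $t_j=0$ draws zero. The outcome is therefore concealed with probability at most $\rho$, and in particular $\rho>0$.

Suppose $\ell,\neg\ell\in T$. At their conflict outcome, every member $j\neq\circ$ with $t_j>0$ opposes disclosure, and every member $j\neq\circ$ with $t_j=0$ draws zero. So that outcome is concealed with probability at least $\rho$. Since $\omega_\ell\leqslant\varepsilon/2$ except at link outcomes,
\[t_\ell\leqslant\frac\varepsilon2+\frac{R\rho}{W\rho}<\varepsilon,\]
a contradiction. The literals in $T$ therefore extend to a satisfying assignment.

\vskip8pt
\noindent\textbf{Step 4: simple majority.} If the team above has $n$ members, add $n-3$ members who draw $0$ at the origin and $1$ at every other outcome. A simple majority of the enlarged team is $n-1$. Whenever concealment is on path, the origin is hidden, so the new members favor disclosure at every other outcome. At those outcomes, disclosure again occurs exactly when at least two of the original members are in favor. Steps 2 and 3 then apply, with $T$ and $\rho$ defined over the original members.\qed

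\end{document}
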